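\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ad}{ad}
\newcommand{\ee}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Nottingham algebras via structure polynomials]
{The classification of Nottingham algebras via structure polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of Nottingham algebras, in which
calculations with Lie brackets are replaced by one identity between polynomials
of small degree. The proof also shows that the list of Avitabile, Caranti and
Mattarei lacks one countable family. We construct that family and prove the
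theorem with it included.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the classification of {\em Nottingham
algebras}, and corrects its statement. These infinite-dimensional graded Lie
algebras are modelled on the one that comes from the lower central series of the
Nottingham group~\cite{Car}. Their homogeneous components have dimension at most
two. The two-dimensional ones are called {\em diamonds}, and the second of them
lies in degree $q$, a power of the characteristic $p$.

Avitabile and Mattarei~\cite{AM:dist} showed that such an algebra $L$ is
described by a sequence of {\em types}, one for each diamond, once certain
one-dimensional components are admitted as {\em fake} diamonds. Classifying the
algebras means deciding which sequences occur. Young~\cite{Young} did this when
the third diamond $L_{2q-1}$ is fake. The remaining case is the subject of the
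recent paper of Avitabile, Caranti and Mattarei~\cite{ACM}. Their argument
combines the uniqueness theorems of~\cite{Car,CM,AM:earliest} with new
calculations on a family $\cT_{q,2}(M)$, which Young had built from Lie algebras
$M$ of maximal class.

As stated, the resulting classification \cite[Theorem~6.1]{ACM} is not correct.
Its proof relies on~\cite{AM:earliest} when a run of diamonds of infinite type
ends, in degree $(r+1)(q-1)+1$ with $r>1$ a power of $p$, with a diamond of
finite type $\lambda$. The uniqueness theorem of~\cite{AM:earliest} assumes
$\lambda\ne0$, and for $\lambda=0$ uniqueness fails: there is a second algebra,
which we call $\cL_{0,q}(r)$. Our Theorem~\ref{thm:main} says that nothing else
has to be added. It holds under the hypotheses of~\cite{ACM}, that is, for $p>3$
and $q>5$.

The proof assumes two earlier theorems, both of which are also assumed
in~\cite{ACM}. They are the theorem on distances between diamonds
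(Theorem~\ref{thm:distance}) and Young's theorem (Theorem~\ref{thm:young}). The
whole case where $L_{2q-1}$ is not fake is proved here. We use neither the
uniqueness theorems of~\cite{Car,CM,AM:earliest} nor the arguments
of~\cite[Sections~7--9]{ACM}.

The idea is to gather the elements between two consecutive diamonds into one
generating function. A diamond of type $\mu$ then becomes the linear form
$s+\mu t$, and the Jacobi identity becomes a recursion on polynomials, which in
most steps is Pascal's rule. This device is an adaptation of the
$\lambda$-bracket of Lie conformal algebras~\cite{Kac}, where classification
through structure polynomials is a standard technique; see~\cite{Xu} for an
example. A different polynomial method for thin algebras is due to
Mattarei~\cite{Mat}. Our new family combines Young's use of divided powers with
the inflation procedure of~\cite{CMN}.

Sections~\ref{sec:types} and~\ref{sec:poly} set up the polynomials.
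Section~\ref{sec:families} describes the algebras, including the new ones, and
Section~\ref{sec:class} states the classification. It is proved in
Sections~\ref{sec:T}--\ref{sec:infinite}. The only general calculation with Lie
brackets that we need is postponed to Section~\ref{sec:gc}.

\section{Nottingham algebras and their diamonds}\label{sec:types}

We work over a field $F$ of characteristic $p>3$, and $q>5$ is a power of $p$.
Brackets are left-normed, and $[vx^i]$ means $[vx\cdots x]$ with $i$ copies
of $x$.

\begin{definition}
A {\em Nottingham algebra} is an infinite-dimensional graded Lie algebra
$L=\bigoplus_{i\ge1}L_i$ such that $[vL_1]=L_{i+1}$ for all nonzero $v\in L_i$
(the {\em covering property}), and whose first two components of dimension two
are $L_1$ and $L_q$.
\end{definition}

Such an algebra has trivial centre. It has {\em standard generators}
$x,y\in L_1$, for which $(\ad y)^2=0$, the element $y$ centralizes
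$L_2,\dots,L_{q-2}$, and $L_q$ has type $-1$ in the following sense
(see~\cite[Section~2]{AM:dist}).

\begin{definition}
For $\mu\in F$ put $(\alpha,\beta)=(1,\mu)$, and for $\mu=\infty$ put
$(\alpha,\beta)=(0,1)$. The component $L_m$ is a {\em diamond of type $\mu$} if
$L_{m-1}$ is spanned by a single element $w$, and
\[
[wxx]=0=[wyy],\qquad \beta[wyx]=(\alpha-\beta)[wxy].
\]
\end{definition}

Since the centre is trivial, type $0$ forces $[wx]=0$ and type $1$ forces
$[wy]=0$. Diamonds of these two types are one-dimensional and are called
{\em fake}. The others are two-dimensional and are called {\em genuine}. If
$L_m$ has type $1$ then $L_{m+1}$ has type $0$. The converse holds when
$L_{m-1}$ is one-dimensional and centralized by $y$, as it will be whenever we
use it.

\begin{theorem}[\cite{AM:dist}, as stated in {\cite[Theorem~3.1]{AM:earliest}}]
\label{thm:distance}
Let $L_m$, with $m\ge q$, be a diamond of a Nottingham algebra.
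\begin{itemize}
\item[(a)] If it is genuine, then $L_{m+q-1}$ is a diamond.
\item[(b)] If it has type $1$, then $L_{m+q-1}$ or $L_{m+q}$ is a diamond.
\item[(c)] If it has type $0$, and $L_{m-q+1}$ is a diamond whose type is not
$0$, then $L_{m+q-1}$ is a diamond.
\end{itemize}
In all three cases $y$ centralizes $L_{m+1},\dots,L_{m+q-3}$. In case {\rm(b)}
it also centralizes $L_{m+q-2}$, unless $L_{m+q-1}$ is a diamond.
\end{theorem}

We use this to select diamonds $L_{m_1},L_{m_2},\dots$, starting with $m_1=q$.
Write $\mu_k$ for the type of $L_{m_k}$, and $(\alpha_k,\beta_k)$ for the
corresponding pair. We put $m_{k+1}=m_k+\gamma_k$, where $\gamma_k=q-1$ with two
exceptions:
\begin{itemize}
\item $\gamma_k=q$ if $\mu_k=1$ and $L_{m_k+q-1}$ is not a diamond;
\item $\gamma_k=q-2$ if $\mu_k=0$ and $y$ does not centralize $L_{m_k+q-3}$.
\end{itemize}
By Theorem~\ref{thm:distance}, applied to $L_{m_k-1}$ when $\mu_k=0$, the
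component $L_{m_{k+1}}$ is a diamond, and $y$ centralizes $L_n$ for
$m_k<n<m_{k+1}-1$. The definition, together with part~(c), gives
\begin{equation}\label{eq:gamma}
\gamma_k=q\ \Rightarrow\ \mu_{k+1}\ne0,\qquad\quad
\gamma_k=q-2\ \Rightarrow\ \mu_{k-1}=\mu_k=0.
\end{equation}

Next we choose elements $e_{k,i}\in L_{m_k-i}$. Put $e_{1,i}=[yx^{q-1-i}]$ for
$0\le i<q$, and define the others recursively by
\begin{equation}\label{eq:basis}
\begin{gathered}
{}[e_{k,1}y]=(\alpha_k-\beta_k)\,e_{k+1,\gamma_k},\qquad
[e_{k,0}y]=\beta_k\,e_{k+1,\gamma_k-1},\\
[e_{k,i}x]=e_{k,i-1}\ \ (i\ge1),\qquad [e_{k,0}x]=0,\qquad
[e_{k,i}y]=0\ \ (i\ge2).
\end{gathered}
\end{equation}
The element $e_{k+1,\gamma_k}$ is omitted when $\mu_k=1$. These equations are
consistent by the definition of type, and the last two follow from what precedes
and from $(\ad y)^2=0$. The only $e_{k,i}$ that vanish are the $e_{k,0}$ with
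$\mu_k=0$. The others form, with $x$, a basis of $L$. If $N_k$ is the span of
the $e_{k,i}$, then $N_k$ is the part of $L$ of degree $k$ in $y$, and
$[N_kN_n]\subseteq N_{k+n}$.

\section{The structure polynomials of a Nottingham algebra}\label{sec:poly}

We encode $\mu_k$ and $\gamma_k$ in the {\em symbol}
\[
P_k(s,t)=(\alpha_ks+\beta_kt)(s+t)^{q-1-\gamma_k}.
\]
Thus $P_1=s-t$. A diamond of infinite type has symbol $t$, and the symbol $1$
means type $1$ with the next diamond at distance $q$. By~\eqref{eq:basis}, the
sequence of symbols determines $L$ up to isomorphism.

\begin{prop}\label{prop:jacobi}
There are rational functions $P_{k,n}(s,u)$, for $k,n\ge1$, with denominators
dividing $s+u$ and with $P_{k,1}=P_k$, such that
\[
\Delta_{k,n}:=P_{k,n}(s,u)\,P_{k+n}(s+u,t)-P_k(s,t)\,P_{k+1,n}(s+t,u)
\]
satisfies
\begin{equation}\label{J}\tag{J}
\Delta_{k,n}=P_n(u,t)\,P_{k,n+1}(s,u+t)
\end{equation}
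whenever $d=m_k+m_n+q-m_{k+n+1}$ is at most $4$.
\end{prop}

The proof is in Section~\ref{sec:gc}. Note that
\begin{equation}\label{eq:d}
d=2+\sum_{j=1}^{n-1}(\gamma_j-q+1)-\sum_{j=k}^{k+n}(\gamma_j-q+1).
\end{equation}
Put $z_k(s)=P_k(s,0)$. We often need only the case $t=0$ of~\eqref{J}:
\begin{equation}\label{J0}\tag{J$_0$}
z_n(u)\,P_{k,n+1}(s,u)=P_{k,n}(s,u)\,z_{k+n}(s+u)-z_k(s)\,P_{k+1,n}(s,u).
\end{equation}

\begin{lemma}\label{lem:linear}
If $L_{2q-1}$ is genuine, then every symbol is $1$, $t$, or $s+\mu_kt$.
\end{lemma}

\begin{proof}
By~\eqref{eq:gamma} it is enough to show that no two consecutive types are zero.
Otherwise let $\mu_{k+1},\mu_{k+2}$ be the first such pair.
Then~\eqref{eq:gamma} gives $P_k=as+bt$ with $b\ne0$, $P_{k+1}=s$, and
$P_{k+2}=s(s+t)^e$ with $e\in\{0,1\}$. By~\eqref{eq:d} we have $d\le3$ in the
following uses of~\eqref{J0}. For $n=1$ it gives $P_{k,2}=(a+b)s+bu$ and
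$P_{k+1,2}=s(s+u)^e$. For $n=2$ and $u=0$ it then gives $0=bs^{2+e}$, since
$z_2(0)=0$. This is a contradiction.
\end{proof}

So, when $L_{2q-1}$ is genuine, we may write $P_k=a_ks+b_kt+c_k$, where
$(a_k,b_k,c_k)$ is $(0,0,1)$, $(0,1,0)$ or $(1,\mu_k,0)$. By~\eqref{eq:d},
identity~\eqref{J} then holds for all $k$ as long as at most one of
$P_1,\dots,P_{n-1}$ equals $1$. This covers all our later uses of it. In that
range $P_{k,n+1}$ is a polynomial, by induction on $n$, because $s+u+t$ does not
divide $P_n(u,t)$. The case $n=1$ of~\eqref{J0} reads
\begin{equation}\label{eq:P2}
P_{k,2}(s,u)=(a_{k+1}-b_{k+1})\,z_k(s)+b_k\,z_{k+1}(s+u).
\end{equation}

\section{The families of Nottingham algebras}\label{sec:families}

\subsection{The regular algebras}\label{subsec:regular}
These have $m_k=k(q-1)+1$ for all $k$, and one of the following sequences of
types, where $r>1$ is a power of $p$:
\begin{itemize}
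\item[(a)] $\mu_k=-1$ for all $k$;
\item[(b)] the $\mu_k$ form a non-constant arithmetic progression in $F$;
\item[(c)] $\mu_k=-1$ if $k\equiv1\pmod r$, and $\mu_k=\infty$ otherwise;
\item[(d)] the $\mu_k$ with $k\equiv1\pmod r$ form a non-constant arithmetic
progression in $F$, and $\mu_k=\infty$ otherwise;
\item[(e)] $\mu_k=\infty$ for all $k>1$.
\end{itemize}
They were constructed in~\cite{Car,Avi,AM:AZ,AM:mixed,Young}.

\subsection{Young's algebras}
Let $O=F[\ee;q]$ be the algebra of divided powers. It has basis
$\ee^{(0)}=1,\dots,\ee^{(q-1)}$, product
$\ee^{(i)}\ee^{(j)}=\binom{i+j}{i}\ee^{(i+j)}$, and a derivation $f\mapsto f'$
that sends $\ee^{(i)}$ to $\ee^{(i-1)}$, where $\ee^{(-1)}=0$. We shall use
\begin{equation}\label{eq:O}
\ee^{(1)}\ee^{(q-2)}=-\ee^{(q-1)},\qquad
\ee^{(i)}\ee^{(j)}=0\quad\text{for } i+j\ge q.
\end{equation}
For a Lie algebra $G$, let $G[O]$ be the Lie algebra $(G\otimes O)\oplus Fx$
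with $[g\otimes f,x]=g\otimes f'$.

A graded Lie algebra $M=\bigoplus_{k\ge1}M_k$ has {\em maximal class} if it is
generated by a basis $X,Y$ of $M_1$, and $\dim M_k=1$ for $k>1$. The
centralizers of these $M_k$ in $M_1$ are its {\em two-step centralizers}.
Suppose each is $FX$ or $FY$, and $[M_2Y]=0$. Then $\cT_{q,2}(M)$ is the
subalgebra of $M[O]$ generated by $x$ and
$X\otimes\ee^{(q-2)}+Y\otimes\ee^{(q-1)}$. It is a Nottingham
algebra~\cite{Young}, and for $k>1$ its symbol $P_k$ is $t$ or $1$ according as
$Y$ or $X$ centralizes $M_k$.

Young's other algebras are $\cL_{1,q}$ and $\cL_{0,q}$, the deflations
$\cN(q,r)$, and the algebras $\cT_{q,1}(M)$. In all of them $L_{2q-1}$ is fake.
They enter only through Theorem~\ref{thm:young}, so we refer
to~\cite[Section~5]{ACM} for their description.

\subsection{The algebras $\cL_{0,q}(r)$}

\begin{prop}\label{prop:new}
For every power $r>1$ of $p$ there is a Nottingham algebra $\cL_{0,q}(r)$ with
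\[
P_1=s-t,\qquad P_{r+1}=s,\qquad P_{jr+1}=1\quad(j\ge2),
\]
and all other symbols equal to $t$. It is not isomorphic to any of the algebras
described above.
\end{prop}

\begin{proof}
Let $A$ be the Lie algebra with basis $X,U_1,U_2,\dots$, where
$[U_jX]=U_{j+1}$ and $[U_iU_j]=0$. Form the Lie algebra
$G=(A\otimes F[\zeta;r])\oplus FB$, with $[v\otimes f,B]=v\otimes f'$. Define
elements $C_1,\dots,C_{r+1}$ and $D_1,D_2,\dots$ of $G$ by
\[
C_k=X\otimes\zeta^{(r-k)},\qquad
D_{jr+1-i}=U_{j+1}\otimes\zeta^{(i)}\quad(0\le i<r),
\]
so that $C_{r+1}=0$. For $k\le r$ we have $[C_kB]=C_{k+1}$, $[C_kC_1]=0$ and
$[C_kD_1]=-D_{k+1}$. For all $k$ we have $[D_kD_1]=0$ and
\[
\bigl([D_kB],\,[D_kC_1]\bigr)=
\begin{cases}
(0,\,D_{k+1})&\text{if } k\equiv1\pmod r,\\
(D_{k+1},\,0)&\text{otherwise.}
\end{cases}
\]
For $f\in O$ define elements of $G[O]$ by
\begin{align*}
e_1(f)&=C_1\otimes f+B\otimes f'-D_1\otimes f'',\\
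e_k(f)&=-C_k\otimes f-D_k\otimes f' &&(2\le k\le r+1),\\
e_k(f)&=-D_k\otimes f &&(k>r+1).
\end{align*}
Then $[e_k(f),x]=e_k(f')$. Using $(f'g-fg')'=f''g-fg''$ and
$(fg')'=f'g'+fg''$, we find
\[
[e_k(f),e_1(g)]=
\begin{cases}
e_2(f'g-fg')&\text{if } k=1,\\
e_{k+1}(f'g)&\text{if } k=r+1,\\
e_{k+1}(fg)&\text{if } k=jr+1 \text{ with } j\ge2,\\
e_{k+1}(fg')&\text{otherwise.}
\end{cases}
\]
Put $e_{k,i}=e_k(\ee^{(i)})$ and $y=e_{1,q-1}$. By~\eqref{eq:O}, these elements
satisfy~\eqref{eq:basis} for the stated symbols. We have $e_{r+1,0}=0$, and the
other $e_{k,i}$ are linearly independent. With $x$ they form a basis of the
subalgebra $L$ generated by $x$ and $y$. This subalgebra is graded, with $x$ in
degree $1$ and $e_{k,i}$ in degree $m_k-i$.

The covering property is clear for $L_1$ and for one-dimensional components. Any
other component has basis $e_{k,0},e_{k+1,q-1}$, with $\beta_k\ne0$, and the
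next one is $Fe_{k+1,q-2}$. Bracketing $ae_{k,0}+be_{k+1,q-1}$ with $x$ and with
$y$ gives $be_{k+1,q-2}$ and $a\beta_ke_{k+1,q-2}$, so the property holds there
as well. Hence $L$ is a Nottingham algebra.

The degrees of the genuine diamonds are isomorphism invariants, since they are
read off from the lower central series. Our algebra has one in degree
$(2r+2)(q-1)+2$, so it is not regular. It has two consecutive ones, $L_{m_r}$
and $L_{m_{r+2}}$, at distance $2q-2$. In $\cT_{q,2}(M)$ all such distances are
congruent to $-1$ modulo $q$. Finally, $L_{2q-1}$ is genuine, which excludes
Young's other algebras.
\end{proof}

For example, when $p=q=r=7$ the genuine diamonds lie in degrees
$1,7,\dots,43$, then $55,61,\dots,85$, then $98,104,\dots$. With $r=1$ the
construction gives $\cL_{0,q}$, which explains the name.

\section{The classification}\label{sec:class}

\begin{theorem}\label{thm:main}
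A Nottingham algebra with second diamond $L_q$ is isomorphic to one of the
regular algebras {\rm(a)--(e)} of Subsection~\ref{subsec:regular}, or to one of
the following:
\begin{itemize}
\item[(f)] $\cL_{1,q}$ or $\cL_{0,q}$;
\item[(g)] $\cN(q,r)$, where $r>1$ is a power of $p$;
\item[(h)] $\cT_{q,1}(M)$ or $\cT_{q,2}(M)$, where $M$ has maximal class and
exactly two distinct two-step centralizers;
\item[(i)] $\cL_{0,q}(r)$, where $r>1$ is a power of $p$.
\end{itemize}
\end{theorem}

This is \cite[Theorem~6.1]{ACM} with case~(i) added. By
Proposition~\ref{prop:new}, that case cannot be left out. The theorem is the
union of the next two. The first is Young's, and we give it in the form reported
in~\cite[Theorem~6.2]{ACM}.

\begin{theorem}[{\cite[Theorem~5.7]{Young}}]\label{thm:young}
If $L_{2q-1}$ is not genuine, then $L$ is the algebra of case {\rm(b)} with types
$-1,1,3,\dots$ or $-1,0,1,\dots$, or belongs to case {\rm(f)} or {\rm(g)}, or is
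$\cT_{q,1}(M)$ with $M$ as in case {\rm(h)}.
\end{theorem}

\begin{theorem}\label{thm:genuine}
If $L_{2q-1}$ is genuine, then $L$ belongs to one of the cases {\rm(a)--(e)} or
{\rm(i)}, or is $\cT_{q,2}(M)$ with $M$ as in case {\rm(h)}.
\end{theorem}

The proof of Theorem~\ref{thm:genuine} divides according to
Lemma~\ref{lem:linear}. If $L_{2q-1}$ has finite type, then
Proposition~\ref{prop:finite} gives case~(a) or~(b). Otherwise $P_2=t$. If
$P_k=t$ for all $k>1$ we are in case~(e). If these symbols are all $t$ or $1$,
and $1$ occurs, then Proposition~\ref{prop:T} gives $\cT_{q,2}(M)$. In what
remains some $P_k$ with $k>1$ equals $s+\mu_kt$, and
Proposition~\ref{prop:infinite} gives case~(c), (d) or~(i).

From now on $L$ is a Nottingham algebra in which $L_{2q-1}$ is genuine.

\section{Recognizing the algebras $\cT_{q,2}(M)$}\label{sec:T}

The next result corresponds to \cite[Theorem~7.5]{ACM}, where $M$ is recovered
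by constructing a derivation of $L$. We obtain $M$ as a Lie algebra of
operators, so that there are no relations to check.

\begin{prop}\label{prop:T}
Suppose $P_2=t$, and $P_k\in\{t,1\}$ for all $k>2$. Then $L\cong\cT_{q,2}(M)$
for an algebra $M$ of maximal class in which, for $k>1$, the two-step
centralizer of $M_k$ is $FY$ if $P_k=t$, and $FX$ if $P_k=1$.
\end{prop}

\begin{proof}
On a vector space $V$ with basis $U_0,U_1,U_2,\dots$, define operators $X$ and
$Y$, written on the right, by
\[
U_0Y=U_2=-U_1X,\qquad
U_kX=U_{k+1}\ \text{ if } P_k=t,\qquad
U_kY=U_{k+1}\ \text{ if } P_k=1,
\]
all other values on the basis being zero. Let $M$ be the Lie algebra they
generate. There is a double grading of $V$ in which $U_0$ and $X$ have degree
$(1,0)$, while $U_1$ and $Y$ have degree $(0,1)$. Hence $M$ is doubly graded.
Let $M_k$ be its component of total degree $k$.

The algebra $M[O]$ acts on $V\otimes O$, with $x$ acting by differentiation. Let
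$T$ be its subalgebra generated by $x$ and
$\bar y=X\otimes\ee^{(q-2)}+Y\otimes\ee^{(q-1)}$. Embed the ideal
$N=\bigoplus_kN_k$ of $L$ in $V\otimes O$ by
\[
e_{1,i}=U_1\otimes\ee^{(i)}+U_0\otimes\ee^{(i-1)},\qquad
e_{k,i}=U_k\otimes\ee^{(i)}\quad(k>1).
\]
By~\eqref{eq:basis} and~\eqref{eq:O}, the operators $x$ and $\bar y$ restrict to
the adjoint actions of $x$ and $y$ on $N$. The action of $L$ on $N$ is faithful,
because a nonzero graded ideal contains all components of large degree, and $y$
does not centralize them all. So restriction gives an epimorphism $T\to L$ that
preserves the degree in the second generator. Elements of $M\otimes O$ act
$O$-linearly, and $N$ generates $V\otimes O$ as an $O$-module. Hence this map is
injective on $T\cap(M\otimes O)$, and therefore is an isomorphism.

Now $T$ contains $v=[\bar yx^{q-2}]=X\otimes1+Y\otimes\ee^{(1)}$, and hence
$[vx]=Y\otimes1$ and $[v\bar y]=2[XY]\otimes\ee^{(q-1)}$. Bracketing the last
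element with $x$ gives $M_2\otimes O\subseteq T$. Bracketing further with $[vx]$
and $v$ gives $M_k\otimes O\subseteq T$ for all $k>1$. Thus $M_k\otimes O$ is
mapped bijectively onto $N_k$, which has dimension $q$. So $\dim M_k=1$, and $M$
has maximal class. Because of the double grading, $X$ or $Y$ centralizes $M_k$.
Finally, $M_k\otimes1$ and $Y\otimes1$ correspond to $Fe_{k,0}$ and $e_{1,0}$,
and $[e_{k,0}e_{1,0}]=U_kY\otimes1$ vanishes exactly when $P_k=t$.
\end{proof}

\section{Third diamond of finite type}\label{sec:finite}

For $p>5$ the following result is contained in~\cite{Car,CM}.

\begin{prop}\label{prop:finite}
If $P_2=s+\lambda t$ with $\lambda\ne0,1$, then $P_k=s+\mu_kt$ and
$\mu_k=-1+(k-1)(\lambda+1)$ for all $k$.
\end{prop}

\begin{proof}
Suppose this holds up to the index $k+1$, as it does for $k=1$. Put
$\mu=\mu_{k+1}$ and $P_{k+2}=as+bt+c$. By~\eqref{eq:P2},
\[
P_{k,2}(s,0)=-\lambda s,\qquad P_{k+1,2}(s,0)=(a-b)s+\mu(as+c).
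\]
So~\eqref{J0}, with $n=2$ and $u=0$, gives $b=(\mu+\lambda+1)a$ and
$(\mu+\lambda)c=0$. Either $P_{k+2}$ is as claimed, or $P_{k+2}=1$ and
$\mu=-\lambda$.

In the second case, change notation and put $P_{k+3}=as+bt+c$. Now~\eqref{eq:P2}
gives $P_{k+1,2}=-\lambda$ and $P_{k+2,2}=a-b$, so
\[
\Delta_{k+1,2}=-\lambda\bigl(a(s+u)+bt+c\bigr)-(a-b)(s-\lambda t).
\]
By~\eqref{J} this is a multiple of $u+\lambda t$. Setting $u=t=0$ gives $c=0$
and $b=(\lambda+1)a$. Hence $a=1$ and
$\Delta_{k+1,2}=-\lambda\bigl(u+(2\lambda+1)t\bigr)$, which forces $\lambda=-1$.
But then the progression is constant, and $\mu=-1\ne-\lambda$.
\end{proof}

\section{Third diamond of infinite type}\label{sec:infinite}

Call an index $k$ {\em special} if $P_k\ne t$, that is, if $z_k\ne0$. A special
index is {\em linear} if $P_k=s+\mu_kt$. Thus $(z_k,a_k)$ is $(s,1)$ if $k$ is
linear, and $(1,0)$ if $P_k=1$.

\begin{prop}\label{prop:infinite}
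Suppose $P_2=t$, and some index greater than $1$ is linear. Then $L$ belongs to
case {\rm(c)}, {\rm(d)} or {\rm(i)}.
\end{prop}

We keep these hypotheses throughout the section, and write $r+1$ for the least
special index greater than $1$. Thus $r\ge2$, and $P_n=t$ for $2\le n\le r$. The
proof consists of four lemmas, the first of which is Pascal's rule.

\begin{lemma}\label{lem:pascal}
If $P_n=t$, and at most one of $k$ and $k+n$ is special, then
$P_{k,n+1}=P_{k,n}-P_{k+1,n}$.
\end{lemma}

\begin{proof}
By~\eqref{J0}, we have $P_{k+1,n}=0$ if $k$ is special, and $P_{k,n}=0$ if $k+n$
is special. So in every case~\eqref{J} reads
\[
tP_{k,n}(s,u)-tP_{k+1,n}(s+t,u)=tP_{k,n+1}(s,u+t).
\]
Cancel $t$, and then set $t=0$.
\end{proof}

If $k$ is not special, then $P_{k,2}=z_{k+1}(s+u)$ by~\eqref{eq:P2},
and~\eqref{J0} with $n=2$ gives $z_{k+1}z_{k+2}=0$. Since $2$ is not special, it
follows by induction that {\em no two special indices are adjacent}. For special
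$j$ we therefore have $P_{j,2}=-z_j(s)$ and, if $j>1$, also
$P_{j-1,2}=z_j(s)+a_ju$. All other $P_{k,2}$ vanish. By Lemma~\ref{lem:pascal},
if $2\le n\le r+1$ and $j=k+h$ is the only special index among
$k,\dots,k+n-1$, then
\begin{equation}\label{eq:one}
P_{k,n}=(-1)^{h-1}\left(\binom{n-1}{h}z_j(s)+\binom{n-2}{h-1}a_ju\right).
\end{equation}

Let $i$ and $j=i+n$ be successive special indices, with $n\le r$.
By~\eqref{eq:one} we have $P_{i,n}=-z_i(s)$ and $P_{i+1,n}=(-1)^nz_j(s+u)$.
So~\eqref{J0} shows that $n$ is odd, and then~\eqref{J} gives
\begin{equation}\label{eq:two}
P_{i,n+1}=(a_j-b_j)\,z_i(s)+b_i\,z_j(s+u).
\end{equation}
Taking $i=1$ we see that $r$ is odd, and so $r\ge3$.

Since $z_{r+1}\ne0$, identity~\eqref{J} shows that $\Delta_{k,r+1}$ {\em is zero
whenever it is divisible by $t$}. In particular,
\begin{equation}\label{eq:rigid}
P_{k,r+1}(s,u)=P_{k+1,r+1}(s+t,u)
\quad\text{if neither $k$ nor $k+r+1$ is special.}
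\end{equation}

The first assertion of the next lemma should be compared with
\cite[Theorem~1.2]{AM:earliest}.

\begin{lemma}\label{lem:positions}
The integer $r$ is a power of $p$, and the special indices are exactly those
congruent to $1$ modulo $r$.
\end{lemma}

\begin{proof}
Suppose $i$ and $j=i+n$ are successive special indices with $n<r$, so that
$i>1$. Apply~\eqref{J0} with $n+1$ in place of $n$, and with $k=i-1$ and $k=i$.
This gives $P_{i-1,n+1}=0=P_{i+1,n+1}$, which by~\eqref{eq:one} means
\[
nz_i(s)+a_iu=0=nz_j(s)+(n-1)a_ju.
\]
Hence neither $i$ nor $j$ is linear.

Now take a linear index $j>1$. By the above, no other special index lies within
distance $r-1$ of it. So~\eqref{eq:rigid} applies to $k=j-h$ for
$2\le h\le r-1$, and shows that $P_{k+1,r+1}$ does not involve $s$.
By~\eqref{eq:one}, this says that $p$ divides
$\binom{r}{1},\dots,\binom{r}{r-2}$. It divides $\binom{r}{r-1}=\binom{r}{1}$ as
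well, and so $r$ is a power of $p$. Consequently
$\binom{r-1}{h}\equiv(-1)^h\pmod p$ for $0\le h<r$, and~\eqref{eq:one} gives
\begin{equation}\label{eq:inner}
P_{j-h,r+1}=a_ju\qquad(1\le h\le r-1)
\end{equation}
whenever $j$ is the only special index among $j-h,\dots,j-h+r$.

Suppose the second assertion holds up to a special index $i>1$. If none of
$i+1,\dots,i+r$ were special, then~\eqref{eq:rigid} with $k=i-1$ would read
$a_iu=-z_i(s+t)$, which is false. So the next special index $j$ is at most
$i+r$. If $j<i+r$, then $j-r$ is not special, and~\eqref{J0} with $n=r$ gives
$P_{j-r,r}=0$. But $i$ is the only special index among $j-r,\dots,j-1$, and the
coefficient of $z_i(s)$ in~\eqref{eq:one} is $\pm1$. Hence $j=i+r$.
\end{proof}

\begin{lemma}\label{lem:progression}
We have $P_{r+1}=s+\lambda t$ for some $\lambda\in F$. For a special index $i$
and $j=i+r$ the following hold.
\begin{enumerate}
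\item If $i$ and $j$ are linear, then $\mu_j=\mu_i+\lambda+1$.
\item If $P_i=1$ and $j$ is linear, then $\mu_j=\lambda+1$.
\item If $i$ is linear and $P_j=1$, then $\mu_i=0$ and $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:two} and~\eqref{eq:inner},
\[
\Delta_{i,r+1}=t\bigl((a_j-b_j)z_i(s)+b_iz_j(s+u)\bigr)-a_ju\,P_i(s,t).
\]
In the three cases this equals, respectively,
\[
-s\bigl(u+(\mu_j-\mu_i-1)t\bigr),\qquad
-\bigl(u+(\mu_j-1)t\bigr),\qquad \mu_it.
\]
The last is divisible by $t$, so $\mu_i=0$ in case~(3). As $\mu_1=-1$, that case
does not occur for $i=1$, and hence $r+1$ is linear. By~\eqref{J}, every
$\Delta_{k,r+1}$ is then a multiple of $u+\lambda t$, which gives~(1) and~(2).
In case~(3) we have $P_{i-1,r+1}=u$ by~\eqref{eq:inner}, and $P_{i,r+1}=0$
by~\eqref{eq:two}. Hence $\Delta_{i-1,r+1}=u$, and so $\lambda=0$.
\end{proof}

If no symbol equals $1$, then Lemmas~\ref{lem:positions}
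and~\ref{lem:progression} place $L$ in case~(c) or~(d). The next lemma therefore
completes the proof of Proposition~\ref{prop:infinite}.

\begin{lemma}
If some symbol equals $1$, then $L\cong\cL_{0,q}(r)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:progression} we have $P_{r+1}=s$, and $P_{2r+1}$ is $s+t$ or
$1$. Let $i$, $j=i+r$ and $l=i+2r$ be special. Apply~\eqref{J0} with $n=r+1$,
and use~\eqref{eq:inner}. We obtain $P_{k,r+2}=0$ for $i<k<j-1$, and
\[
P_{j-1,r+2}=a_jz_l(s+u),\qquad P_{j,r+2}=-a_lz_j(s).
\]
We now apply Lemma~\ref{lem:pascal} for $n=r+2,\dots,2r$. This is allowed
because only the last of these values is a multiple of $r$, and we use it only
with $k=i+1$. The result is
\begin{equation}\label{eq:long}
P_{i+1,2r+1}=\sum_{h=0}^{r-1}(-1)^h\binom{r-1}{h}P_{i+1+h,r+2}
=a_jz_l(s+u)-a_lz_j(s).
\end{equation}

Suppose $P_{2r+1}=s+t$, and take $l$ minimal with $P_l=1$. Then $i$ and $j$ are
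linear, and~\eqref{eq:long} gives $P_{i+1,2r+1}=1$. So~\eqref{J0}, with $k=i$
and $n=2r+1$, reads $uP_{i,2r+2}=-s$. This is impossible, and hence
$P_{2r+1}=1$.

Suppose there is a linear index after $2r+1$, and let $j$ be the first. By
Lemma~\ref{lem:progression} we have $P_i=1$, $P_j=s+t$ and $P_l=s+2t$.
Now~\eqref{eq:long} gives $P_{i+1,2r+1}=u$, and~\eqref{J0} with $n=2r+1$ gives
$P_{i,2r+2}=-u$ and $P_{i+1,2r+2}=0$. So~\eqref{J}, with $k=i$ and $n=2r+2$,
reads
\[
-ut=t\,P_{i,2r+3}(s,u+t).
\]
This is impossible too, because $u$ is not a function of $s$ and $u+t$. Thus all
special indices after $r+1$ have symbol $1$, and $L$ has the symbols of
Proposition~\ref{prop:new}.
\end{proof}

\section{Generating functions in a Nottingham algebra}\label{sec:gc}

It remains to prove Proposition~\ref{prop:jacobi}. Here $L$ is any Nottingham
algebra. We compute in $L\otimes F[s,u,t]$, and write $\equiv$ for equality up to
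terms of total degree at least $q-1$ in $s,u,t$. Put
\[
E_k(s)=\sum_i s^ie_{k,i}.
\]
The largest $i$ that occurs is at least $q-2$, and so $[E_k(s)x]\equiv sE_k(s)$.

Let $\nu_k=1$ if $\mu_k=0$, and $\nu_k=0$ otherwise. For $w\in N_k$, let
$\pi_k(w)$ be the coefficient of $e_{k,\nu_k}$ in $w$. Then the coefficient of
$e_{k,\nu_k+i}$ in $w$ is $\pi_k([wx^i])$. Define
\[
P_{k,n}(s,u)=\frac{\pi_{k+n}\bigl([E_k(s)E_n(u)]\bigr)}{(s+u)^{\nu_{k+n}}}.
\]
Since $e_{k,i}$ has degree $m_k-i$, this is homogeneous of degree
$m_k+m_n-m_{k+n}$. The element $W=[E_k(s)E_n(u)]$ satisfies
$[Wx^i]\equiv(s+u)^iW$, because $\ad x$ is a derivation. Reading off its
coefficients, we get
\begin{equation}\label{eq:bracket}
[E_k(s)E_n(u)]\equiv P_{k,n}(s,u)\,E_{k+n}(s+u).
\end{equation}
The right-hand side has polynomial coefficients, as $(s+u)^{\nu_{k+n}}$ divides
$E_{k+n}(s+u)$.

We check that $P_{k,1}=P_k$. Put $\sigma=s+t$. For any $v$ we have
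\[
\bigl[E_k(s),\,[vx]-tv\bigr]\equiv[E_k(s)\,v\,x]-\sigma\,[E_k(s)\,v].
\]
Because $(Z-t)^{q-1}=\sum_jt^jZ^{q-1-j}$ in characteristic $p$, the element
$E_1(t)$ is obtained from $y$ by applying $q-1$ times the map
$v\mapsto[vx]-tv$. Therefore
\[
[E_k(s)E_1(t)]\equiv\sum_{j=0}^{q-1}\sigma^j\,[E_k(s)\,y\,x^{q-1-j}].
\]
By~\eqref{eq:basis} we have
$[E_k(s)y]=\beta_ke_{k+1,\gamma_k-1}+(\alpha_k-\beta_k)s\,e_{k+1,\gamma_k}$.
Applying $\pi_{k+1}$, we find
\[
\sigma^{\nu_{k+1}}P_{k,1}(s,t)\equiv
\sigma^{\nu_{k+1}+q-1-\gamma_k}\bigl(\beta_k\sigma+(\alpha_k-\beta_k)s\bigr)
=\sigma^{\nu_{k+1}}P_k(s,t).
\]
Both ends are homogeneous polynomials of degree at most $3$, and so they are
equal.

Finally, apply $\pi_{k+n+1}$ to the Jacobi identity
\[
[E_k(s)E_n(u)E_1(t)]-[E_k(s)E_1(t)E_n(u)]=\bigl[E_k(s)[E_n(u)E_1(t)]\bigr],
\]
after expanding the inner brackets by~\eqref{eq:bracket}. We obtain~\eqref{J},
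multiplied by $(s+u+t)^{\nu_{k+n+1}}$, as a congruence between homogeneous
polynomials of degree at most $d+1$. If $d\le4$, that degree is less than $q-1$,
because $q\ge7$. So the congruence is an equality. This proves
Proposition~\ref{prop:jacobi}, and with it Theorems~\ref{thm:genuine}
and~\ref{thm:main}.\qed

\end{document}
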